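# A necessary and sufficient condition for nonexact oracle inequalities

Claude

*Autonomous unpublished manuscript*

**Abstract.** We determine which nonexact oracle inequalities can hold in regression with the $L_q$-loss, $1\le q<\infty$. A regularizing function is attained by some procedure, for every distribution of the data, if and only if it prevents the empirical risk from overfitting independent noise. The equivalence holds up to constant factors in the sample size and in the regularizing function, and up to an explicit change in the leading constant. That change is arbitrarily small when $q=1$ or the regularizing function is convex. No envelope, tail, small-ball or Bernstein condition is assumed. As a consequence, we identify the optimal distribution-free residual term of every class of real-valued functions, bounded or not. We also obtain fast rates for regularization by a norm under a Rademacher type condition alone.

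## 1. Introduction and main results

Fix $1\le q<\infty$. Let $(X,Y),(X_1,Y_1),\dots,(X_n,Y_n)$ be independent pairs with law $P$ on $\mathcal X\times\mathbb R$, and let $R(f)=\mathbb E|Y-f(X)|^q$ be the risk of $f$. A *procedure* is any measurable rule that turns the $n$ observations into a function $\hat f_n$ on $\mathcal X$. Given a class $F$, we consider inequalities
$$
\mathbb E R(\hat f_n)\le K\inf_{f\in F}R(f)+r . \tag{1.1}
$$
They are called *nonexact* when $K>1$. We do not require $\hat f_n\in F$.

Lecué and Mendelson [15] showed that the residual term $r$ can be far smaller for $K>1$ than for $K=1$, and that fast rates then require no Bernstein condition on the excess loss. Their results give sufficient conditions, concern empirical risk minimization and its regularized version, and assume a subexponential envelope. Later work replaced the envelope by small-ball or norm equivalence assumptions [4, 19, 20]. Here we ask for which classes (1.1) is possible at all, and with which residual term, when nothing is assumed.

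There is a simple obstruction. For a real random variable $z$, or for its law, put
$$
v(z)=\min_{c\in\mathbb R}\mathbb E|z-c|^q .
$$
Attach independent labels $z_1,\dots,z_N$ to points $x_1,\dots,x_N$. A procedure that has not seen $z_i$ loses at least $v(z_i)$ at $x_i$ on average. If $F$ typically contains a function that fits these labels more than $K$ times better, no procedure with $n\ll N$ observations can compete with it. Our main result is that this is the only obstruction.

### 1.1. The optimal residual term of a model

Let $r_n(F,K)$ be the infimum of those $r\ge0$ for which some procedure satisfies (1.1) for every $P$. Define the *overfitting* of $F$ by
$$
\omega_N(F,K)=\sup\ \frac1N\Big(\sum_{i=1}^N v(z_i)-K\,\mathbb E\inf_{f\in F}\sum_{i=1}^N|z_i-f(x_i)|^q\Big)_+ .
$$
The supremum is over all points $x_i\in\mathcal X$, not necessarily distinct, and all independent, finitely valued random variables $z_i$. Both quantities may be infinite.

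Recall that $\mathrm{fat}_\gamma(F)$ is the largest number of points $x_i$ admitting levels $s_i$ such that, for every choice of signs $\sigma_i$, some $f\in F$ satisfies $\sigma_i(f(x_i)-s_i)\ge\gamma$ for all $i$.

**Theorem A.** *For every $0<\epsilon\le1$ there is $C=C(q,\epsilon)$ such that, for every class $F$ and every $n\ge C$,*
$$
\tfrac23\,\omega_{\lceil 3n/\epsilon\rceil}(F,1+2\epsilon)\ \le\ r_n(F,1+\epsilon)\ \le\ C\,\omega_{\lfloor n/C\rfloor}(F,1+\epsilon/3). \tag{1.2}
$$
*Moreover,*
$$
r_n(F,1+\epsilon)\le C\int_0^\infty\gamma^{q-1}\min\Big(1,\frac{\mathrm{fat}_\gamma(F)}n\Big)\,d\gamma . \tag{1.3}
$$

Thus the residual term tends to zero for every $K>1$ if and only if the overfitting does. The fast rate $1/n$ holds for every $K>1$ if and only if $\sup_{N\ge N_0}N\omega_N(F,K)<\infty$ for every $K>1$ and some $N_0=N_0(K)$.

If $\mathrm{fat}_\gamma(F)\le\gamma^{-p}$, then (1.3) gives the rates $1/n$, $(\log n)/n$ and $n^{-q/p}$ for $p<q$, $p=q$ and $p>q$ respectively. All three are attained by the box $\{f:|f(i)|\le i^{-1/p},\ i\ge1\}$: take $z_i=\pm i^{-1/p}$ in (1.2).

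For bounded classes, the fat-shattering dimension decides whether learning is possible [1, 5]. For bounded smooth losses, Srebro, Sridharan and Tewari [26] bound the nonexact residual term by the squared Rademacher complexity, times logarithmic factors. For the square loss, exact inequalities follow from entropy [25] and from offset Rademacher averages [16], of which $\omega_N$ is a relative. In binary classification the optimal bound is known, including its dependence on $\epsilon$ [18]. Noiseless regression is characterized through one-inclusion graphs [3], and nonexact leave-one-out bounds appear in [23]. We know of no earlier two-sided estimate such as (1.2) for an arbitrary real-valued class.

The fat-shattering dimension cannot provide one. For $q\ge2$, the unit ball of $\ell_q$ has the same function $\gamma\mapsto\mathrm{fat}_\gamma$ as the box above with $p=q$, yet its rate is $1/n$ by Theorem C below. For unbounded classes the failure is complete. Take $q=2$ and $\mathcal X=\mathbb R$. The constant functions and the linear functions both have $\mathrm{fat}_\gamma=1$ for all $\gamma$. For the first class $\omega_N=0$ once $N\ge K/(K-1)$. For the second $\omega_N=\infty$, as the design $(1,0,\dots,0)$ shows.

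### 1.2. Regularized oracle inequalities

Let $\mathcal F$ be a set of functions and let $\operatorname{reg}:\mathcal F\to[0,\infty)$. In [15], a suitable regularizing function is built from the fixed points of localized empirical processes. The next result describes all the functions that are suitable for some procedure.

**Definition 1.1.** The function $\operatorname{reg}$ is *$(n,K)$-attainable* if for every $\delta>0$ there is a procedure such that, for every $P$,
$$
\mathbb ER(\hat f_n)\le\inf_{f\in\mathcal F}\big(KR(f)+\operatorname{reg}(f)\big)+\delta .
$$
It is *$(N,K)$-noise-proof* if, for all $x_1,\dots,x_N\in\mathcal X$ and all independent, finitely valued $z_1,\dots,z_N$,
$$
\frac1N\sum_{i=1}^Nv(z_i)\le\mathbb E\inf_{f\in\mathcal F}\Big(\frac KN\sum_{i=1}^N|z_i-f(x_i)|^q+\operatorname{reg}(f)\Big). \tag{1.4}
$$

For $K\ge1$, put $\kappa=K$ if $q=1$, or if $\mathcal F$ and $\operatorname{reg}$ are convex. Otherwise put
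$$
\kappa=\big(2K^{1/(q-1)}-1\big)^{q-1}.
$$
In all cases $K\le\kappa\le K^2$. For the square loss and $K=1+\epsilon$, one has $\kappa\le1+2\epsilon$.

**Theorem B.** *Let $K\ge1$.*

1. *If $\operatorname{reg}$ is $(n,K)$-attainable, $N>n$ and $a=N/(N-n)$, then $a\cdot\operatorname{reg}$ is $(N,aK)$-noise-proof.*
2. *For every $K'>\kappa$ there is $C=C(q,K,K')$ with the following property. If $\operatorname{reg}$ is $(N,K)$-noise-proof, then $C\cdot\operatorname{reg}$ is $(n,K')$-attainable for every $n\ge CN$.*

Condition (1.4) says that the regularized training error does not fall below the noise level. In Gaussian model selection, the related threshold is the *minimal penalty* of Birgé and Massart [6], which governs penalized least squares. Theorem B shows that a threshold of this kind governs all procedures and all distributions.

The closest results of the same form concern sequential prediction. Cover [8] characterized the attainable bounds for binary sequences. Foster, Rakhlin and Sridharan [9] gave sufficient conditions for general classes through sequential offset complexities. There the complexities are indexed by trees, and the adversary may adapt to the past. In (1.4) the points are fixed and the labels are independent.

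That independent labels suffice is not a formality. In classification with infinitely many labels, a class may shatter no product set on two points and still fail to be learnable [7].

### 1.3. Regularization by a norm

Let $q\ge2$ and $q'=q/(q-1)$. A Banach space $E$ has *type $q'$* with constant $T_E$ if $\mathbb E\|\sum\sigma_ix_i\|^{q'}\le T_E^{q'}\sum\|x_i\|^{q'}$ for all finite sequences in $E$, where the $\sigma_i$ are independent random signs.

**Theorem C.** *Let $q\ge2$ and $\epsilon>0$. There is $C=C(q,\epsilon)$ such that, for every separable Banach space $E$ of type $q'$, every $n\ge C$ and every $\delta>0$, some procedure satisfies*
$$
\mathbb ER(\hat f_n)\le\inf_{\beta\in E^*}\Big((1+\epsilon)R(\beta)+C\,T_E^q\ \mathbb E\max_{i\le n+1}\|X_i\|^q\ \frac{\|\beta\|^q}{n}\Big)+\delta
$$
*for every law $P$ on $E\times\mathbb R$.*

*For $E=\ell_\infty^d$ one has $T_E^q\le C\log(2d)$. Conversely, if $c\|\beta\|_1^q$ is $(n,K)$-attainable on $\mathcal X=[-1,1]^d$ for some $K$, then $c\ge\min(\lfloor\log_2d\rfloor,n)/(4n)$.*

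For bounded designs and $2\le d\le2^n$, the right multiple of $\|\beta\|_1^q$ is therefore of order $(\log d)/n$, with no assumption on $Y$. If $\|X\|_\infty$ has $\psi_q$-norm at most one, the factor is $(\log n)(\log d)/n$. In [15, Theorem C] it is at least $(\log n)^{5-2/q}(\log d)^2/n$, and $Y$ must be a $\psi_q$ variable. That result, however, holds with high probability and for an explicit estimator.

For $q=2$ and bounded designs, bounds like ours follow from online algorithms [10, 26]. Those algorithms need a uniformly convex potential. Theorem C also covers nonreflexive spaces of type 2 [13], where there is none.

A word on conventions. Classes are nonempty and consist of measurable functions. To ensure measurability, we assume that $\mathcal F$ has a countable subset from which every $f$ can be approximated pointwise, together with $\operatorname{reg}(f)$. We write $y_{-i}$ for a vector $y$ with its $i$th coordinate removed, $v(z\mid\cdot)$ for the value of $v$ at a conditional law, and $W_q$ for the Wasserstein distance of order $q$.

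## 2. Preliminaries to the proofs

This section relates procedures to random labels on a fixed design. Both arguments are classical.

### 2.1. Independent labels

**Lemma 2.1.** *Let $z_1,\dots,z_N$ be independent and finitely valued, and let $P$ be the uniform law on the $N$ pairs $(x_i,z_i)$. For every procedure, the expected risk under $P$, averaged over $z$, is at least $(1-n/N)N^{-1}\sum_iv(z_i)$.*

*Proof.* Generate the sample by drawing $n$ indices independently of $z$. With probability at least $1-n/N$, the index $i$ is not drawn. Given such a draw, $\hat f_n(x_i)$ is independent of $z_i$, so its expected loss against $z_i$ is at least $v(z_i)$. ∎

### 2.2. Dependent labels

The next lemma combines the leave-one-out principle of [12] with the minimax theorem and compactness; compare [2]. Let $m=n+1$. For $x\in\mathcal X^m$ and $y\in\mathbb R^m$, set
$$
\Phi_x(y)=\inf_{f\in\mathcal F}\Big(K\sum_{i=1}^m|y_i-f(x_i)|^q+\operatorname{pen}_x(f)\Big),
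$$
where $0\le\operatorname{pen}_x(f)<\infty$. Assume that $\Phi$ is measurable.

**Lemma 2.2.** *Suppose that for every $x$ and every finitely valued random vector $y$,*
$$
\sum_{i=1}^m\mathbb E\,v(y_i\mid y_{-i})\le\mathbb E\,\Phi_x(y).
$$
*Then for every $c>1$ and $\delta>0$ there is a procedure such that, for every $P$,*
$$
\mathbb ER(\hat f_n)\le c\inf_{f\in\mathcal F}\Big(KR(f)+\frac1m\mathbb E\operatorname{pen}_{(X_1,\dots,X_m)}(f)\Big)+\delta .
$$

*Proof.* Fix $x$ and a grid $h\mathbb Z$. We seek numbers $g_i(y_{-i})$ such that
$$
\sum_i|y_i-g_i(y_{-i})|^q\le\Phi_x(y)\qquad\text{for all }y\in(h\mathbb Z)^m. \tag{2.1}
$$
Consider finitely many vectors $y$, and restrict the $g_i$ to an interval containing all their coordinates. The left side of (2.1) is convex in $g$. Under any law of $y$, its smallest expectation is $\sum_i\mathbb Ev(y_i\mid y_{-i})$. By the minimax theorem, these finitely many inequalities have a common solution. Each inequality bounds the unknowns that occur in it, so a diagonal argument solves all of (2.1).

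The pairs $(\Phi,g)$ satisfying (2.1) form a closed subset of a product of two Polish spaces, and its sections over $\Phi$ are compact. Such a set has a Borel selection [14, Theorem 18.18]. Hence $g$ can be chosen measurably in $x$.

Round the observed responses to the grid. Insert the test point at position $i$ of the sample, apply $g_i$, and average the $m$ predictions obtained in this way. Denote rounding by a tilde. By convexity and exchangeability,
$$
m\,\mathbb E|\tilde Y-\hat f_n(X)|^q\le\mathbb E\,\Phi_{(X_1,\dots,X_m)}(\tilde Y_1,\dots,\tilde Y_m).
$$
Remove the rounding on both sides using $|a+b|^q\le\sqrt c\,|a|^q+C(c,q)|b|^q$. The claim follows when $h$ is small enough. ∎

## 3. Comparison of dependent and independent labels

Lemma 2.1 involves independent labels, while Lemma 2.2 requires control of all joint laws. The following result closes this gap and is the main step of the paper.

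**Theorem 3.1.** *Let $K\ge1$ and $K'>\kappa$. There is $C=C(q,K,K')$ for which the following holds. Let $m\ge CN$ and $x_1,\dots,x_m\in\mathcal X$, and assume that (1.4) holds on every subsequence of $N$ of these points. Then every finitely valued random vector $y$ in $\mathbb R^m$ satisfies*
$$
\sum_{i=1}^m\mathbb E\,v(y_i\mid y_{-i})\le\mathbb E\inf_{f\in\mathcal F}\Big(K'\sum_{i=1}^m|y_i-f(x_i)|^q+Cm\operatorname{reg}(f)\Big).
$$

This is a real-valued counterpart of Haussler's bound on the sum of conditional variances over a VC class [11].

We reveal the labels in random order and find a short time window in which their conditional laws barely move. This is the pinning idea of [22, 24]. Inside the window, the bulk of each conditional law is coupled to an independent label, one coordinate at a time, as in [17].

The difficulty lies in the tails. They may carry all of the left side, and their stability in $L_2$ gives no control of a transport cost. We take the outlying values of one sample as candidates, and let independent coins decide which of them a second sample must share. The other outlying values of the second sample are hidden inside an independent set of deleted coordinates.

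### 3.1. Revealing the labels

For each value of $y$ choose an element $f=f(y)$ of $\mathcal F$, and write $f_i=f(x_i)$. Put
$$
B=\sum_i\mathbb Ev(y_i\mid y_{-i}),\qquad L=\sum_i\mathbb E|y_i-f_i|^q,\qquad\Pi=m\,\mathbb E\operatorname{reg}(f).
$$
It suffices to prove $B\le K'L+C\Pi$ for every such choice. We may assume that $B>L$ and $m\ge4N$.

Choose a set $A$ of $N$ indices whose contributions to $B$ and $L$ satisfy
$$
B_A+L_A\le2NB/m, \tag{3.1}
$$
and let $V$ be its complement. The labels in $A$ are revealed from the start. Their role is to make our designs large enough for (1.4).

Averaging over subsets of size $N$ shows that (1.4) also holds on every larger set of indices. We use it in the following form. Let $\mathcal H$ be a $\sigma$-field that determines $y_A$ and a set $I\subset V$. Let $(z_i)_{i\in I}$ be independent and finitely valued given $\mathcal H$. Let $g$ be a random element of $\mathcal F$ with $\mathbb E\sum_{A}|y_i-g_i|^q\le L_A$ and $m\mathbb E\operatorname{reg}(g)\le\Pi$. Applying (1.4) conditionally on $A\cup I$, with $z_i=y_i$ on $A$, gives
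$$
\mathbb E\sum_{i\in I}v(z_i\mid\mathcal H)\le K\,\mathbb E\sum_{i\in I}|z_i-g_i|^q+\Gamma,\qquad\Gamma:=KL_A+\Pi. \tag{3.2}
$$

Let $T=(T_i)_{i\in V}$ be independent uniform times in $[0,1]$, independent of $y$. Let $\mathcal G_{i,t}$ be generated by $y_A$, by the times $T_j$ with $j\ne i$, and by the labels $y_j$ with $j\ne i$ and $T_j\le t$. Let $\nu_{i,t}$ be the law of $y_i$ given $\mathcal G_{i,t}$. It depends only on which labels have been revealed and on their values.

The function $B(t)=\sum_{i\in V}\mathbb Ev(\nu_{i,t})$ is continuous and nonincreasing, and $B(1)=B-B_A\ge B/2$. Let $t_*$ maximize $tB(t)$ on $[0,1]$, and put $B_*=B(t_*)$. Then
$$
t_*B_*\ge B(1),\qquad B(t_*/2)\le2B_*,\qquad L\le2B_* . \tag{3.3}
$$

### 3.2. A stable window

Fix $0<\theta<1/2$ and set
$$
M=\lceil\theta^{-3}\rceil,\qquad\rho=\frac{t_*}{2M},\qquad t_j=\frac{t_*}2+j\rho\quad(0\le j\le M).
$$
Let $k$ be uniform on $\{0,\dots,M-1\}$ and let $\zeta$ be uniform on $[2,3]$. They are independent of each other and of $(y,T)$, and we adjoin them to every $\mathcal G_{i,t}$.

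We write $\langle U\rangle=\sum_{i\in V}\mathbb EU_i$ and often omit the index $i$. The symbol $o(B_*)$ denotes a quantity bounded in absolute value by $\eta(\theta)B_*$, where $\eta(\theta)\to0$ as $\theta\to0$. The function $\eta$ depends only on $q$, $K$ and the parameter $\tau$ introduced in Section 3.3. We shall repeatedly use the following consequence of Minkowski's inequality, also with $\rho^{-1}\mathbb E\sum$ in place of $\langle\cdot\rangle$:
$$
\langle|U|^q\rangle=O(B_*),\quad\langle|U'|^q\rangle=o(B_*)\quad\Longrightarrow\quad\langle|U+U'|^q\rangle=\langle|U|^q\rangle+o(B_*).
$$

Let $s_i$ be the smallest minimizer in the definition of $v(\nu_{i,t_0})$, and put
$$
\xi_i=\operatorname{sgn}(y_i-s_i)\,|y_i-s_i|^q .
$$
By (3.3), $\langle|\xi|\rangle\le2B_*$. For $t_0\le t\le t_*$ define
$$
G_t(r)=\mathbb P(|\xi|>r\mid\mathcal G_t),\qquad Q_t=\min\{r\ge0:\ G_u(r)\le\theta\text{ for all }u\in[t_0,t]\}.
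$$
The process $Q_t$ is nondecreasing. Each $G_t(r)$ is a martingale in $t$, so Doob's inequality gives $\mathbb P(Q_{t_*}>r)\le\mathbb P(|\xi|>r)/\theta$. Hence
$$
\langle Q_{t_*}\rangle\le2B_*/\theta . \tag{3.4}
$$

The *outlying part* of a label is
$$
w=(y-s)\,\mathbf 1\{|\xi|>\zeta Q_{t_k}\}.
$$
Note that $\mathbb P(w\ne0\mid\mathcal G_{t_k})\le\theta$. Let $\mu$ be the law of $y-w$ given $\mathcal G_{t_k}$. Let $\bar\nu_t$ be $\nu_t$ conditioned on the event $|\xi|\le\zeta Q_t$, so that $\nu_t\ge(1-\theta)\bar\nu_t$.

**Lemma 3.2.** *Uniformly in $h\in[0,\rho]$, with $t=t_k+h$:*

*(a) $\langle v(\mu)\rangle+\langle|w|^q\rangle\ge B_*-o(B_*)$.*

*(b) $\big\langle(|\xi|+|y-f|^q)\,\mathbf 1\{\zeta Q_{t_k}<|\xi|\le\zeta Q_{t_{k+1}}\}\big\rangle=o(B_*)$.*

*(c) $\langle W_q^q(\mu,\bar\nu_t)\rangle=o(B_*)$.*

*(d) $\big\langle\int_0^\infty\mathbb P(|w|^q>r\mid\mathcal G_t)^2\,dr\big\rangle=o(B_*)$.*

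*Proof.* (a) Let $c$ be a minimizer for $v(\mu)$. The triangle inequality in $L_q(\mu)$ gives $|s-c|^q\le2^q\,\mathbb E(|\xi|\mid\mathcal G_{t_k})$. Therefore $\langle|s-c|^q\mathbf 1\{w\ne0\}\rangle\le2^{q+1}\theta B_*$. Since $B(t_k)\ge B_*$,
$$
B_*\le\langle|y-c|^q\rangle\le\langle v(\mu)\rangle+\big\langle|w+(s-c)\mathbf 1\{w\ne0\}|^q\big\rangle,
$$
and (a) follows.

(b) For fixed $\zeta$, the events corresponding to the $M$ values of $k$ are disjoint. The left side is thus at most $(\langle|\xi|\rangle+L)/M\le4B_*/M$.

For the last two claims, put
$$
\Psi_u(r)=\mathbb P(\xi\le r\mid\mathcal G_u)-\mathbf 1\{r\ge0\},\qquad\Delta=\Psi_t-\Psi_{t_k}.
$$
Each $\Psi_u(r)$ is a martingale in $u$, and $\int\Psi_u^2\le\int|\Psi_u|=\mathbb E(|\xi|\mid\mathcal G_u)$. By orthogonality of the increments and averaging over $k$,
$$
\Big\langle\int_{\mathbb R}\Delta^2\Big\rangle\le2B_*/M . \tag{3.5}
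$$
Write $Q=Q_{t_k}$ and $S=\zeta Q$. Neither $Q$ nor $\Delta$ depends on $\zeta$.

(c) The map $\varphi(a)=\operatorname{sgn}(a)|a|^q$ satisfies $|a-b|^q\le2^{q-1}|\varphi(a)-\varphi(b)|$. It is therefore enough to bound the $W_1$ distance in the variable $\xi$. We pass from $\bar\nu_t$ to $\mu$ in three steps.

First, replace $\bar\nu_t$ by the law of $\xi\mathbf 1\{|\xi|\le\zeta Q_t\}$ under $\nu_t$. This moves a fraction at most $\theta$ of the measure to zero, at a cost of at most $2\theta\,\mathbb E(|\xi|\mid\mathcal G_t)$.

Second, lower the truncation level to $S$. By (b), the total cost is $o(B_*)$.

Third, replace $\nu_t$ by $\nu_{t_k}$. The distance $W_1$ is the $L_1$ distance between distribution functions, so the cost is at most
$$
\int_{-S}^S|\Delta|+S|\Delta(S)|+S|\Delta((-S)-)| .
$$
The average of this over $\zeta$ is at most $4\int_{-3Q}^{3Q}|\Delta|$. By the Cauchy–Schwarz inequality, (3.4) and (3.5), the total cost of this step is at most $20B_*/\sqrt{\theta M}\le20\theta B_*$.

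(d) We have $\mathbb P(|w|^q>r\mid\mathcal G_t)=G_t(\max(r,S))$. Since $G_t$ is nonincreasing and $S\ge2Q$, the integral in (d) is at most $2\int_Q^\infty G_t^2$. For almost every $r>Q$,
$$
G_t(r)\le G_{t_k}(r)+|\Delta(r)|+|\Delta(-r)|,\qquad G_{t_k}(r)\le\theta .
$$
The integral is therefore at most $6\theta\,\mathbb E(|\xi|\mid\mathcal G_{t_k})+6\int\Delta^2$, and (3.5) applies. ∎

### 3.3. A second sample

Fix $0<\tau\le1/2$ and divide the indices revealed in the window into
$$
J_1=\{i:t_k<T_i\le t_k+\tau\rho\},\qquad J_0=\{i:t_k+\tau\rho<T_i\le t_{k+1}\}.
$$
Put $J=J_0\cup J_1$. If $U_i$ is a function of $(k,\zeta,y,T_{-i})$, then
$$
\mathbb E\sum_{i\in J_1}U_i=\tau\rho\langle U\rangle,\qquad\mathbb E\sum_{i\in J_0}U_i=(1-\tau)\rho\langle U\rangle . \tag{3.6}
$$
Let $\mathcal D$ be generated by $k,\zeta,T,y_A$ and the labels with $T_j\le t_k+\tau\rho$.

We now construct a vector $y'$, indicators $e_i$ and labels $b_i$. A prime marks a quantity computed from $y'$ instead of $y$; in particular $f'=f(y')$.

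Set $y'=y$ on the coordinates revealed in $\mathcal D$. Then $\mu_i'=\mu_i$ for $i\in J$. For $i\in J_1$, draw independent $e_i\sim\mathrm{Bernoulli}(1-\theta)$ and $b_i\sim\mu_i$.

Next, visit the indices $i\in J_0$ in increasing order of $T_i$. When $i$ is reached, the laws $\nu'=\nu'_{i,T_i}$ and $\bar\nu'=\bar\nu'_{i,T_i}$ are already determined. Draw fresh independent $e_i\sim\mathrm{Bernoulli}(1-\theta)$ and $b_i\sim\mu_i$.

- If $e_i=1$, draw $y_i'$ given $b_i$ from a $W_q$-optimal coupling of $\mu_i$ and $\bar\nu'$.
- If $e_i=0$, draw $y_i'$ from the probability measure $(\nu'-(1-\theta)\bar\nu')/\theta$.

Given everything drawn before this step, $y_i'$ has law $\nu'$. Finally, draw the remaining coordinates of $y'$ from their conditional law.

The construction uses $y$ only through $\mathcal D$, and it has two properties.

**(P1)** Given $\mathcal D$, the vectors $y$ and $y'$ are independent and have the same law. In particular, (3.6) also holds for $y'$.

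**(P2)** Given $(k,\zeta,T,y)$, the variables $e_i,b_i$, $i\in J$, are all independent and have the laws stated above.

Put
$$
L_{\rm in}=\langle|y-f|^q\mathbf 1\{w=0\}\rangle,\qquad L_{\rm out}=\langle|y-f|^q\mathbf 1\{w\ne0\}\rangle,
$$
so that $L_{\rm in}+L_{\rm out}\le L$. For $i\in J_0$ put $D_i=e_i(y_i'-f_i')$.

**Lemma 3.3.** *The following estimates hold.*

*(a) $\mathbb E\sum_{J_1}\mathbf 1\{w_i\ne0\}|y_i-f_i'|^q=\tau\rho L_{\rm out}$.*

*(b) $\mathbb E\sum_{J_0}|D_i|^q\le(1-\tau)\rho\,(L_{\rm in}+o(B_*))$.*

*(c) $\mathbb E\sum_{J_0}e_i|b_i-y_i'|^q=\rho\,o(B_*)$.*

*(d) $\mathbb E\sum_{J_0}\min(|D_i|,|w_i|)^q=\rho\,o(B_*)$.*

*Proof.* On $J_1$ we have $y_i=y_i'$ and $w_i=w_i'$, so (a) follows from (P1) and (3.6).

If $i\in J_0$ and $e_i=1$, then $|\xi_i'|\le\zeta Q'_{i,t_{k+1}}$. Hence (b) follows from (3.6) and Lemma 3.2(b).

Integrating over $T_i$ bounds the left side of (c) by $\int_0^\rho\langle W_q^q(\mu,\bar\nu_{t_k+h})\rangle\,dh$. Now use Lemma 3.2(c).

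By conditional independence, the left side of (d) is at most
$$
\mathbb E\sum_{i\in J_0}\int_0^\infty\mathbb P(|w_i|^q>r\mid\mathcal D)\ \mathbb P(|y_i'-f_i'|^q>r\mid\mathcal D)\,dr .
$$
For $i\in J_0$, the first factor equals $\mathbb P(|w_i|^q>r\mid\mathcal G_{i,t_k+\tau\rho})$. The Cauchy–Schwarz inequality and Lemma 3.2(d) give the bound $(\rho\,o(B_*))^{1/2}(\rho L)^{1/2}=\rho\,o(B_*)$. ∎

### 3.4. Proof of Theorem 3.1

Let $\mathcal H_0$ be generated by $k,\zeta,y$, the set $J$, and the pairs $(j,T_j)$ with $T_j\le t_k$. It determines $s_i$, $w_i$ and $\mu_i$ for $i\in J$. By (P2), the triples $(T_i,e_i,b_i)$, $i\in J$, are independent given $\mathcal H_0$, and so are the three entries of each triple.

In each construction below, the label $z_i$ and the event $\{i\in I\}$ depend only on $\mathcal H_0$ and on the $i$th triple. The labels therefore remain independent given $\mathcal H=\sigma(\mathcal H_0,I)$, as (3.2) requires.

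**The general case.** Take $\tau=1/2$ and $\lambda\in[0,1]$. Let $I=I_{\rm in}\cup I_{\rm out}$, where
$$
I_{\rm in}=\{i\in J_0:e_i=1,\ w_i=0\},\qquad I_{\rm out}=\{i\in J:e_i=1,\ w_i\ne0\}.
$$
Put $z_i=y_i$ on $J_1$ and $z_i=b_i-\lambda w_i$ on $J_0$. We apply (3.2) with $g=f'$, which is allowed by (P1).

For $i\in I_{\rm in}$, the conditional law of $z_i$ is $\mu_i$. Therefore
$$
\mathbb E\sum_{I_{\rm in}}v(z_i\mid\mathcal H)\ge(1-\tau)\rho(1-\theta)^2\langle v(\mu)\rangle . \tag{3.7}
$$
For $i\in I_{\rm out}$, the label is $s_i+w_i$ or $b_i-\lambda w_i$, each with probability $1/2$. Since $\frac12(|a-c|^q+|b-c|^q)\ge2^{-q}|a-b|^q$ for all $a,b,c$,
$$
v(z_i\mid\mathcal H)\ge2^{-q}\,\mathbb E\big(|(1+\lambda)w_i-(b_i-s_i)|^q\mid\mathcal H\big).
$$
Also $\mathbb E\sum_{I_{\rm out}}|b_i-s_i|^q\le\rho\theta\langle|\xi|\rangle$, because $\mathbb P(w\ne0\mid\mathcal G_{t_k})\le\theta$. Altogether,
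$$
\mathbb E\sum_Iv(z_i\mid\mathcal H)\ge\frac\rho2\Big(\langle v(\mu)\rangle+2^{1-q}(1+\lambda)^q\langle|w|^q\rangle-o(B_*)\Big). \tag{3.8}
$$

For $i\in I\cap J_0$ we have $z_i-f_i'=D_i-\lambda w_i+(b_i-y_i')$, so
$$
|z_i-f_i'|\le\big(|D_i|^q+\lambda^q|w_i|^q\big)^{1/q}+\min(|D_i|,|w_i|)+e_i|b_i-y_i'| .
$$
The four parts of Lemma 3.3 now give
$$
\mathbb E\sum_I|z_i-f_i'|^q\le\frac\rho2\Big(L+\lambda^q\langle|w|^q\rangle+o(B_*)\Big). \tag{3.9}
$$
Inserting (3.8) and (3.9) in (3.2), we obtain
$$
\langle v(\mu)\rangle+\alpha\langle|w|^q\rangle\le KL+o(B_*)+\frac{2\Gamma}{\tau\rho}, \tag{3.10}
$$
with $\alpha=2^{1-q}(1+\lambda)^q-K\lambda^q$.

For $q=1$ take $\lambda=0$, which gives $\alpha=1$. For $q>1$ take $\lambda=1/(2K^{1/(q-1)}-1)$. Then $\alpha=K\lambda^{q-1}\le1$, and $K/\alpha=(2K^{1/(q-1)}-1)^{q-1}$.

**The convex case, $q>1$.** We prove (3.10) with $\alpha$ arbitrarily close to one, by taking $\tau$ small and using (3.2) twice.

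First take $I=I_{\rm in}$, $z_i=b_i$ and $g=f'$. By (3.7) and Lemma 3.3(b),(c),
$$
\langle v(\mu)\rangle\le KL_{\rm in}+o(B_*)+2\Gamma/\rho . \tag{3.11}
$$

Next put $\bar f_{i,t}=\mathbb E(f_i\mid\mathcal G_{i,t})$. Take $I=\{i\in J:w_i\ne0\}$, with $z_i=y_i$ on $J_1$ and $z_i=\bar f_{i,t_k}$ on $J_0$. Let $g=\mathbb E(f\mid\mathcal D)$. This is a finite convex combination of elements of $\mathcal F$. By Jensen's inequality it is allowed in (3.2), and its expected loss on $I\cap J_1$ is at most $\tau\rho L_{\rm out}$.

On $J_0$ we have $g_i=\bar f_{i,t_k+\tau\rho}$. Burkholder's inequality states that the differences $d_j$ of a martingale satisfy $\mathbb E(\sum d_j^2)^{q/2}\le C_q\mathbb E|\sum d_j|^q$. Applying it to $\bar f_{t_j}-s$, we bound the expected loss on $J_0$ by
$$
\rho\,\langle|\bar f_{t_{k+1}}-\bar f_{t_k}|^q\rangle\le C_q'\,\rho\,M^{-\min(1,q/2)}\langle|f-s|^q\rangle=\rho\,o(B_*).
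$$

A law with masses $\tau$ and $1-\tau$ at two points at distance $u$ has $v=\tau\alpha u^q$, where
$$
\alpha=\Big(1+\big(\tfrac\tau{1-\tau}\big)^{1/(q-1)}\Big)^{1-q}.
$$
Here $u=|w+s-\bar f_{t_k}|$, and $\langle|s-\bar f_{t_k}|^q\mathbf 1\{w\ne0\}\rangle\le\theta\langle|f-s|^q\rangle=o(B_*)$. So (3.2) yields
$$
\alpha\langle|w|^q\rangle\le KL_{\rm out}+o(B_*)+\Gamma/(\tau\rho).
$$
Adding (3.11) gives (3.10), and $\alpha\to1$ as $\tau\to0$.

**Conclusion.** In every case we can fix $\tau$ so that (3.10) holds with $\alpha\le1$ and $K/\alpha<K'$. Choose $\eta>0$ with $\alpha-2\eta\ge K/K'$. By Lemma 3.2(a), we can then fix $\theta$, and hence $M$, so that
$$
(\alpha-\eta)B_*\le KL+\frac{4M\Gamma}{\tau t_*}.
$$
These choices depend only on $q,K,K'$. Multiply by $B(1)/B_*$, which is at most $t_*\le1$ by (3.3):
$$
(\alpha-\eta)B(1)\le KL+\frac{4M}\tau(KL_A+\Pi).
$$
Since $B=B(1)+B_A$, (3.1) gives
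$$
(\alpha-\eta)B\le KL+\frac{4M}\tau\Pi+\frac{8MKN}{\tau m}B .
$$
If $m\ge8MKN/(\tau\eta)$, the last term is at most $\eta B$. Then $B\le K'L+(4MK'/\tau)\Pi$, as required. ∎

## 4. Proofs of Theorems A and B

*Proof of Theorem B.* For the first part, apply the oracle inequality to the law $P$ of Lemma 2.1, average over $z$, and let $\delta\to0$.

For the second, choose $K''\in(\kappa,K')$ and put $m=n+1$. Theorem 3.1 verifies the hypothesis of Lemma 2.2, with leading constant $K''$ and $\operatorname{pen}_x=Cm\cdot\operatorname{reg}$. Take $c=K'/K''$ in that lemma. ∎

*Proof of Theorem A.* A constant function $r\geq0$ on $F$ is $(n,K)$-attainable exactly when $r\ge r_n(F,K)$. It is $(N,K)$-noise-proof exactly when $r\ge\omega_N(F,K)$.

For $N=\lceil3n/\epsilon\rceil$, the number $a=N/(N-n)$ satisfies $a\le3/2$ and $a(1+\epsilon)\le1+2\epsilon$. Also $(1+\epsilon/3)^2<1+\epsilon$. Hence (1.2) follows from Theorem B.

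To prove (1.3), we bound $\omega_N(F,K)$ for $K>1$. We use the theorem of Mendelson and Vershynin [21]: there are absolute constants $c_1,c_2$ such that, for $0<t<1$, a class $H$ of functions bounded by one is covered by $(2/t)^{c_1\mathrm{fat}_{c_2t}(H)}$ balls of radius $t$ in $L_2$ of any probability measure.

Fix points $x_i$ and independent labels $z_i$. Let $s_i$ attain $v_i=v(z_i)$, and put $S=\sum v_i$. Indices with $v_i=0$ may be discarded. Let $\gamma_i$ be the least element of $2^{\mathbb Z}$ with $\gamma_i\ge5(|z_i-s_i|^q+v_i)^{1/q}$, and set
$$
h_i(c)=\min(|z_i-c|,\gamma_i)^q .
$$
Then $\mathbb E\gamma_i^q\le2\cdot10^qv_i$.

We claim that $\mathbb Eh_i(c)\ge v_i$ for every $c$. If $|c-s_i|\le4v_i^{1/q}$, the truncation has no effect. Otherwise, Markov's inequality gives $|z_i-s_i|\le2v_i^{1/q}$ with probability at least $1/2$, and on that event $h_i(c)\ge2^qv_i$. This proves the claim. By symmetrization,
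$$
\mathbb E\inf_{f\in F}\sum_i|z_i-f(x_i)|^q\ge S-2\,\mathbb E\sup_{f\in F}\sum_i\sigma_ih_i(f(x_i)). \tag{4.1}
$$

Fix $z$, and consider the $N_\gamma$ indices with $\gamma_i=\gamma$. On them, let $H$ consist of the vectors $(f(x_i)-z_i)/\gamma$ clipped to $[-1,1]$. Clipping does not increase the fat-shattering dimension, so $\mathrm{fat}_t(H)\le\mathrm{fat}_{t\gamma}(F)$. Approximate $H$ by a $t$-net and use the maximal inequality for finite sets. Together with the trivial bound $N$, this gives
$$
\mathbb E_\sigma\sup_{u\in H}\sum\sigma_iu_i\le2tN_\gamma+C_t\min\big(N,\mathrm{fat}_{c_2t\gamma}(F)\big).
$$
By the contraction principle, these indices contribute at most $q\gamma^q$ times this amount to the supremum in (4.1). Summing over $\gamma$, we find that the left side of (4.1) is at least
$$
(1-8q\,10^qt)\,S-2qC_t\sum_{\gamma\in2^{\mathbb Z}}\gamma^q\min\big(N,\mathrm{fat}_{c_2t\gamma}(F)\big).
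$$
Choose $t$ with $K(1-8q\,10^qt)\ge1$. Since $\mathrm{fat}_\gamma$ is nonincreasing in $\gamma$,
$$
\omega_N(F,K)\le C(q,K)\int_0^\infty\gamma^{q-1}\min\big(1,\mathrm{fat}_\gamma(F)/N\big)\,d\gamma .
$$
Combined with (1.2), this proves (1.3). ∎

## 5. Proof of Theorem C

Put $K=1+\epsilon/3$. Fix $x_1,\dots,x_m\in E$ and let $b=\max_i\|x_i\|$. We check (1.4) on any $N$ of these points for $\operatorname{reg}(\beta)=\Lambda\|\beta\|^q/N$, where
$$
\Lambda=\Big(\frac{q-1}{K-1}\Big)^{q-1}(2KT_Eb)^q .
$$
The case $b=0$ is trivial, so assume $b>0$.

Let $s_i$ attain $v(z_i)$ and put $u_i=\operatorname{sgn}(z_i-s_i)|z_i-s_i|^{q-1}$. The $u_i$ are independent and centered, and $S:=\sum v(z_i)=\sum\mathbb E|u_i|^{q'}$. By symmetrization, $U=\|\sum u_ix_i\|$ satisfies $\mathbb EU^{q'}\le(2T_Eb)^{q'}S$. Convexity gives $|z_i-c|^q\ge|z_i-s_i|^q-qu_i(c-s_i)$ for all $c$. Hence
$$
\begin{aligned}
\mathbb E\inf_\beta\Big(K\sum_i|z_i-\beta(x_i)|^q+\Lambda\|\beta\|^q\Big)
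&\ge KS-\mathbb E\sup_{r\ge0}(KqrU-\Lambda r^q)\\
&=KS-(q-1)K^{q'}\Lambda^{1-q'}\mathbb EU^{q'}\ \ge\ S .
\end{aligned}
$$
This is (1.4). Apply the convex case of Theorem 3.1 with $K'=1+\epsilon/2$, $m=n+1$ and $N=\lfloor m/C\rfloor$. It verifies the hypothesis of Lemma 2.2 with
$$
\operatorname{pen}_x(\beta)=C'T_E^q\max_i\|x_i\|^q\,\|\beta\|^q .
$$
The measurability assumption holds because the balls of $E^*$ are weak\* compact and metrizable. The first claim follows.

Now let $E=\ell_\infty^d$. Order the vectors so that $a_i=\|x_i\|_\infty$ is nonincreasing, and put $l=\lceil\log(2d)\rceil$. By Hölder's inequality, the first $l$ terms of $\sum\sigma_ix_i$ have total norm at most $l^{1/q}\|a\|_{q'}$. By the subgaussian maximal inequality, the $L_2$ norm of the remaining sum is at most
$$
C\sqrt l\,\Big(\sum_{i>l}a_i^2\Big)^{1/2}\le C\sqrt l\ l^{1/2-1/q'}\|a\|_{q'}=C\,l^{1/q}\|a\|_{q'} .
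$$
Thus $T_E^q\le C(q)\log(2d)$.

For the converse, let $l=\min(\lfloor\log_2d\rfloor,n)$. Choose $x_1,\dots,x_l\in\{-1,1\}^d$ so that every sign pattern occurs in some coordinate, and label these points with independent signs. Add $2n-l$ copies of the origin, labeled zero. Some coordinate vector $\beta$ fits all the labels. The first part of Theorem B, with $N=2n$, therefore gives $2c\ge l/(2n)$. ∎

## 6. Remarks on the scope of the characterization

**The role of nonexactness.** Every error in Section 3 is a small multiple of $B_*$, which is a full risk and not an excess risk. Such errors can be absorbed only by the leading constant. The constants therefore grow as $K'$ approaches $\kappa$, and we have not optimized them. Our results do not characterize exact oracle inequalities. For $q>1$ and nonconvex regularizing functions, we do not know whether $\kappa$ can be replaced by $K$.

**A geometric form.** If constant factors in $K$ are unimportant, it is enough to test (1.4) on labels $s_i+\sigma_i\gamma_i$, that is, on a random vertex of a box. Indeed, let $z'$ be an independent copy of $z$ and condition on the unordered pairs $\{z_i,z_i'\}$. The vector $z$ becomes a random vertex of a box, and the conditional value of $v$ is $2^{-q}|z_i-z_i'|^q$, whose mean is at least $2^{-q}v(z_i)$. So (1.4) for boxes implies that $2^q\operatorname{reg}$ is $(N,2^qK)$-noise-proof. In this sense, the optimal residual term is determined by the $\ell_q$-diameters of the boxes whose vertices are approximated, on average, by the coordinate projections of $F$.

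**Deviation bounds.** Our bounds hold in expectation. They yield bounds in probability at the price of a constant factor in $K$ and a factor of order $x$ in the sample size. Suppose that $\mathbb ER(\hat f_n)\le\Lambda$. Run the procedure on $l=\lceil32x\rceil$ independent samples and take the pointwise median. By the inequalities of Markov and Hoeffding, with probability at least $1-e^{-x}$, at least $3l/4$ of the runs have risk at most $8\Lambda$. At each point of $\mathcal X\times\mathbb R$, at least $l/4$ of these runs lose at least as much as the median. The risk of the median is then at most $32\Lambda$.

**Computation.** The procedure comes from the minimax theorem. It depends on $\mathcal F$ and $\operatorname{reg}$ but not on $P$. We make no claim that it can be computed efficiently.

## References

[1] Alon, N., Ben-David, S., Cesa-Bianchi, N. and Haussler, D. (1997). Scale-sensitive dimensions, uniform convergence, and learnability. *J. ACM* 44.

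[2] Asilis, J., Devic, S., Dughmi, S., Sharan, V. and Teng, S.-H. (2024). Transductive learning is compact. *NeurIPS*.

[3] Attias, I., Hanneke, S., Kalavasis, A., Karbasi, A. and Velegkas, G. (2023). Optimal learners for realizable regression: PAC learning and online learning. *NeurIPS*.

[4] Bartl, D. and Mendelson, S. (2025). Do we really need the Rademacher complexities? arXiv:2502.15118.

[5] Bartlett, P. L., Long, P. M. and Williamson, R. C. (1996). Fat-shattering and the learnability of real-valued functions. *J. Comput. System Sci.* 52.

[6] Birgé, L. and Massart, P. (2007). Minimal penalties for Gaussian model selection. *Probab. Theory Related Fields* 138.

[7] Brukhim, N., Carmon, D., Dinur, I., Moran, S. and Yehudayoff, A. (2022). A characterization of multiclass learnability. *FOCS*.

[8] Cover, T. M. (1967). Behavior of sequential predictors of binary sequences. *Trans. Fourth Prague Conference on Information Theory*.

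[9] Foster, D. J., Rakhlin, A. and Sridharan, K. (2015). Adaptive online learning. arXiv:1508.05170.

[10] Gentile, C. (2003). The robustness of the $p$-norm algorithms. *Machine Learning* 53.

[11] Haussler, D. (1995). Sphere packing numbers for subsets of the Boolean $n$-cube with bounded Vapnik–Chervonenkis dimension. *J. Combin. Theory Ser. A* 69.

[12] Haussler, D., Littlestone, N. and Warmuth, M. K. (1994). Predicting $\{0,1\}$-functions on randomly drawn points. *Inform. and Comput.* 115.

[13] James, R. C. (1978). Nonreflexive spaces of type 2. *Israel J. Math.* 30.

[14] Kechris, A. S. (1995). *Classical Descriptive Set Theory*. Springer.

[15] Lecué, G. and Mendelson, S. (2012). General nonexact oracle inequalities for classes with a subexponential envelope. *Ann. Statist.* 40, 832–860.

[16] Liang, T., Rakhlin, A. and Sridharan, K. (2015). Learning with square loss: localization through offset Rademacher complexity. *COLT*.

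[17] Marton, K. (1986). A simple proof of the blowing-up lemma. *IEEE Trans. Inform. Theory* 32.

[18] Mathiasen, M. E., Qian, J. and Zhivotovskiy, N. (2026). An optimal agnostic PAC algorithm. arXiv:2608.06363.

[19] Mendelson, S. (2015). Learning without concentration. *J. ACM* 62.

[20] Mendelson, S. (2019). An unrestricted learning procedure. *J. ACM* 66.

[21] Mendelson, S. and Vershynin, R. (2003). Entropy and the combinatorial dimension. *Invent. Math.* 152.

[22] Montanari, A. (2008). Estimating random variables from random sparse observations. *European Trans. Telecommunications* 19.

[23] Qian, J. and Xu, J. (2026). Multiplicative oracle inequalities for transductive learning via level-set aggregation. arXiv:2603.02043.

[24] Raghavendra, P. and Tan, N. (2012). Approximating CSPs with global cardinality constraints using SDP hierarchies. *SODA*.

[25] Rakhlin, A., Sridharan, K. and Tsybakov, A. B. (2017). Empirical entropy, minimax regret and minimax risk. *Bernoulli* 23.

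[26] Srebro, N., Sridharan, K. and Tewari, A. (2010). Smoothness, low noise and fast rates. *NeurIPS*.
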